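\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\De}{D}
\newcommand{\qm}[2]{\widetilde{M}_{#1}^{\leq #2}}
\newcommand{\sldz}{\mathrm{SL}(2,\Z)}
\newcommand{\td}{\widetilde{\partial}}
\title[The image of the Rankin-Cohen brackets]{The image of the Rankin-Cohen brackets on quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Martin and Royer proved that their Rankin-Cohen brackets do not increase the total depth of two quasimodular forms. We determine the exact space spanned by these brackets. For bounded depths and comparable weights $k$ and $\ell$, the result holds for all orders from $4$ up to a constant times $k\ell$. This range is optimal apart from the value of the constant. As an application, every eigenform of large weight $w$ has a nonzero central triple product $L$-value with two eigenforms whose weights have size $\sqrt{w}$.
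\end{abstract}
\maketitle

\section*{Introduction}

We ask which quasimodular forms are sums of Rankin-Cohen brackets of forms of two given weights. Let $\qm ks$ be the space of quasimodular forms on $\sldz$ of weight $k$ and depth at most $s$, and let $M_k$ and $S_k$ be the spaces of modular and parabolic forms. Throughout, $k$ and $\ell$ are positive even integers, $0\leq s\leq k/2$, $0\leq t\leq\ell/2$, $n\geq1$ and
\[
w=k+\ell+2n.
\]
Martin and Royer introduced the bracket
\[
\Phi_{n;k,s;\ell,t}(f,g)=\sum_{r=0}^n(-1)^r\binom{k-s+n-1}{n-r}\binom{\ell-t+n-1}{r}\De^rf\De^{n-r}g,
\]
where $\De=\frac{1}{2\pi\mathrm{i}}\frac{\mathrm{d}}{\mathrm{d}z}$. Their main result \cite[Theorem 1]{MR} is the inclusion
\begin{equation}\label{eq:MR}
\Phi_{n;k,s;\ell,t}\left(\qm ks,\qm{\ell}t\right)\subset\qm{w}{s+t}.
\end{equation}
We replace it by an equality with an explicit subspace of $\qm w{s+t}$.

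Write $(x)_r=x(x+1)\dotsm(x+r-1)$ and
\[
\gamma=\sum_{r=0}^n(-1)^r\binom{k-s+n-1}{n-r}\binom{\ell-t+n-1}{r}(k)_r(\ell)_{n-r}.
\]
Put $n^*=n$ if $\gamma\neq0$ and $n^*=n+1$ if $\gamma=0$.

\begin{thm}\label{thm:main}
Let $\mathcal I$ be the linear span of $\Phi_{n;k,s;\ell,t}\bigl(\qm ks,\qm{\ell}t\bigr)$, and let
\[
\mathcal T=\bigoplus_{\substack{0\leq j\leq s+t\\ j<n^*}}\De^jS_{w-2j}\oplus\bigoplus_{n^*\leq j\leq s+t}\De^jM_{w-2j}.
\]
Then $\mathcal I\subset\mathcal T$. There is an absolute constant $C$ such that
\[
\mathcal I=\mathcal T
\]
whenever $n\geq4$ and one of the following conditions holds:
\begin{enumerate}
\item[(a)] $k-2s\geq24(n+1)$ and $\ell-2t\geq24(n+1)$;
\item[(b)] $k\geq C(s+1)\sqrt w$ and $\ell\geq C(t+1)\sqrt w$.
\end{enumerate}
\end{thm}

The main case is (b). If $s$, $t$, $k/\ell$ and $\ell/k$ are bounded, it gives $\mathcal I=\mathcal T$ for
\[
4\leq n\leq c\,k\ell,
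\]
where $c>0$ depends only on the bounds. Both ends of this range are sharp, up to the value of $c$.

\begin{prop}\label{prop:sharp}
If $\mathcal I=\mathcal T$, then
\[
n\leq7+\frac{(\min(s,t)+1)(k+12)(\ell+12)}{24}.
\]
Moreover, $\mathcal I\neq\mathcal T$ if $n=3$, $s=t=0$, $k=\ell\geq8$ and $k\equiv2\pmod6$.
\end{prop}

\begin{rem}
For $s=t=0$, the theorem says that every parabolic form of weight $w$ is a sum of classical brackets $[f,g]_n$ with $f\in M_k$ and $g\in M_\ell$, as soon as $n\geq4$ and $k,\ell\geq C\sqrt w$.
\end{rem}

\begin{rem}
One may ask whether, for $n\geq4$, equality holds whenever the dimensions (and the symmetry of the bracket, if $(k,s)=(\ell,t)$) allow it. We do not settle this. In particular, we do not claim that (b) has the right order of magnitude for large depths or very unequal weights.
\end{rem}

The inclusion \eqref{eq:MR} has been extended in several ways. Choie and Lee \cite{CL} related quasimodular forms to brackets of vector-valued forms. Zemel \cite[Theorem 1.2]{Zem} proved \eqref{eq:MR} for general weights, groups and representations. Nagatomo, Sakai and Zagier \cite{NSZ} deduced it from a stronger statement on higher Serre derivatives. These depth bounds are upper bounds for $\mathcal I$. So is \cite[Proposition 2]{MR}, which shows that the component $j=0$ is parabolic, as is the component $j=s+t$ when $n>s+t$.

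The closest surjectivity results that we know require weights at least proportional to $n$. Ni, Song, Su, Xue and Yin \cite{NSSXY} proved that the brackets $[E_k,E_\ell]_n$ of Eisenstein series span $S_w$ if $k+\ell\geq2n+18$. There the forms are special, but $k$ and $\ell$ vary with fixed sum. For line bundles on a curve, Bertram, Ein and Lazarsfeld \cite{BEL} proved that the $n$th Gaussian map (see also \cite{Wah}) is onto when the degrees exceed a linear function of $n$. Lemma~\ref{lem:gauss} below uses the idea of Gaussian maps, and case (a) is close to their result in spirit. To reach (b), we reduce modulo a prime of size $\sqrt w$. The bracket then becomes an operator of order $O(\sqrt w)$, which degenerates at the supersingular points, and the work consists in controlling this degeneration.

Our proof has a consequence for $L$-functions, which we normalize so that the centre is $1/2$.

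\begin{thm}\label{thm:triple}
There is an absolute constant $C'$ with the following property. Let $h\in S_w$ be a Hecke eigenform, and let $k,\ell\geq C'\sqrt w$ be even integers with $k+\ell\leq w-8$. Then there are Hecke eigenforms $f\in S_k$ and $g\in S_\ell$ such that
\[
L(1/2,f\otimes g\otimes h)\neq0.
\]
\end{thm}

For a result of this kind in weight $2$ and large prime level, see Feigon and Whitehouse \cite[Corollary 5.1]{FW}.

Section~\ref{sec:over} collects the tools. Sections~\ref{sec:symbol} to~\ref{sec:prime} show that $\mathcal I$ contains all multiples of a suitable power of $\Delta$ in $\qm w{s+t}$. Theorem~\ref{thm:main} and proposition~\ref{prop:sharp} are proved in section~\ref{sec:image}, and theorem~\ref{thm:triple} in section~\ref{sec:appl}.

\section{Overview}\label{sec:over}

From now on, $\kappa=k-s$, $\lambda=\ell-t$, $\sigma=s+t$ and $\Phi=\Phi_{n;k,s;\ell,t}$.

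\subsection{Quasimodular forms}
We refer to \cite[\S1.1]{MR} and \cite[\S5]{Zag}. Over $\K=\C$, the algebra of quasimodular forms is the polynomial ring $R=\K[E_2,E_4,E_6]$, the depth is the degree in $E_2$, and
\begin{equation}\label{eq:ram}
\De E_2=\frac{E_2^2-E_4}{12},\qquad\De E_4=\frac{E_2E_4-E_6}{3},\qquad\De E_6=\frac{E_2E_6-E_4^2}{2}.
\end{equation}
The form $\Delta=(E_4^3-E_6^2)/1728$ satisfies $\De\Delta=E_2\Delta$. We have
\begin{equation}\label{eq:struct}
\qm md=\bigoplus_{j=0}^d\De^jM_{m-2j}\qquad(d<m/2)
\end{equation}
and, for $f\in M_m$,
\begin{equation}\label{eq:lower}
\frac1{j!}\Bigl(12\frac{\partial}{\partial E_2}\Bigr)^j\De^rf=\binom rj(m+r-j)_j\De^{r-j}f.
\end{equation}

For $\K=\F_p$ with $p\geq5$, we define $R$ as the polynomial ring in three variables, with the derivation \eqref{eq:ram}, and we keep the notation $\qm md$ and $M_m$. Since \eqref{eq:ram} has coefficients in $\Z[1/6]$, the inclusion \eqref{eq:MR} remains true over $\F_p$. Over either field, let $\mu\colon R\otimes R\to R$ be the multiplication and put
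\[
\Pi=E_4^2E_6.
\]

\begin{lem}\label{lem:mult}
Let $a$ and $b$ be even, with $a-2s\geq4$ and $b-2t\geq4$. Then $\mu\bigl(\qm as\otimes\qm bt\bigr)$ contains $\Pi\,\qm{a+b-14}{s+t}$.
\end{lem}
\begin{proof}
Treating each power of $E_2$ separately, we may assume $s=t=0$. The space $M_a$ is $E_4^iE_6^j$ times the space of homogeneous polynomials of some degree in $E_4^3$ and $E_6^2$, with $i\leq2$ and $j\leq1$. Let $i',j'$ be the exponents attached to $M_b$. The exponents of a monomial of weight $a+b$ are congruent to $i+i'$ modulo $3$ and to $j+j'$ modulo $2$. So if it is divisible by $\Pi$, it is divisible by $E_4^{i+i'}E_6^{j+j'}$ and lies in $M_aM_b$.
\end{proof}

\subsection{Rankin-Cohen brackets and Jacobi polynomials}\label{sec:jac}
Put $\De_1=\De\otimes1$ and $\De_2=1\otimes\De$, and use the same notation for other derivations. We view $\Phi$ as the linear map $\mu\circ P_n^{\kappa,\lambda}(\De_1,\De_2)$ on the whole of $R\otimes R$, where
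\[
P_n(x,y)=P_n^{\kappa,\lambda}(x,y)=\sum_{r=0}^n(-1)^r\binom{\kappa+n-1}{n-r}\binom{\lambda+n-1}{r}x^ry^{n-r}.
\]
This is a homogeneous Jacobi polynomial, and the following facts are classical \cite[Chapter IV]{Sze}. We have
\begin{equation}\label{eq:values}
P_n(0,1)=\binom{\kappa+n-1}{n},\qquad P_n(-1,1)=\binom{\kappa+\lambda+2n-2}{n}
\end{equation}
and
\begin{equation}\label{eq:hyper}
\begin{aligned}
P_n(u,1-u)&=P_n(0,1)\,{}_2F_1(-n,n+\kappa+\lambda-1;\kappa;u),\\
P_n(-u,1)&=P_n(0,1)\,{}_2F_1(-n,1-n-\lambda;\kappa;u).
\end{aligned}
\end{equation}
If $y_i=P_i(u,1-u)$, then $uy_i$ and $u(u-1)y_i'$ are linear combinations of $y_{i-1}$, $y_i$ and $y_{i+1}$. For $i\geq1$, the coefficient of $y_{i-1}$ in $uy_i$ is
\begin{equation}\label{eq:low}
-\frac{(i+\kappa-1)(i+\lambda-1)}{(2i+\kappa+\lambda-2)(2i+\kappa+\lambda-1)}.
\end{equation}

Let $G$ be a homogeneous polynomial of degree $N$, let $\nu\geq0$ and $m=N+\nu$. Write
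\begin{equation}\label{eq:defh}
G(x,y)(x+y)^\nu=\sum_{a=0}^mh_ax^ay^{m-a}.
\end{equation}
The binomial formula gives, for $a+b=m$,
\begin{equation}\label{eq:monom}
G\Bigl(\frac{\partial}{\partial z_1},\frac{\partial}{\partial z_2}\Bigr)z_1^az_2^b\Big|_{z_1=z_2=1}=\frac{a!\,b!}{\nu!}h_a.
\end{equation}

Now take $G=P_n$ over $\C$. The operator $L=x\partial_x^2+\kappa\partial_x+y\partial_y^2+\lambda\partial_y$ annihilates $P_n$. Hence \eqref{eq:defh} is an eigenvector of $(x+y)L$, with eigenvalue $\nu(\nu+2n+\kappa+\lambda-1)$. With $h_{-1}=h_{m+1}=0$, this reads
\begin{equation}\label{eq:rec}
\beta(a)h_a=(a+1)(a+\kappa)h_{a+1}+(m-a+1)(m-a+\lambda)h_{a-1}
\end{equation}
for $0\leq a\leq m$, where
\[
\beta(a)=2a(m-a)+\lambda a+\kappa(m-a)-n(n+\kappa+\lambda-1).
\]
We have $h_0h_m\neq0$. So, by \eqref{eq:rec}, no two consecutive $h_a$ vanish.

\subsection{Quasimodular forms modulo $p$}
Let $\K=\F_p$ with $p\equiv1\pmod{12}$, and let $M=\F_p[E_4,E_6]$. Let $A\in M_{p-1}$ be the reduction of the Eisenstein series $E_{p-1}$, and write
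\[
B=\De A=A'-\frac1{12}AE_2,\qquad A'\in M_{p+1}.
\]
We use the following results of Serre and Swinnerton-Dyer \cite[\S3]{SwD}. A form in $M_m$ is determined by its Fourier expansion. The expansion of $A$ is $1$. The polynomial $A$ is squarefree and prime to $A'$.

Since $A$ is a squarefree polynomial in $E_4^3$ and $E_6^2$ and is not parabolic, it is prime to $\Pi\Delta$. For $f\in M_m$, put
\[
\theta f=A\De f+mBf\in M_{m+p+1}.
\]
Then
\begin{equation}\label{eq:theta}
\theta(Af)=A\theta f,\qquad\theta^ef\equiv(m)_eA'^{\,e}f\pmod A.
\end{equation}
Let $\rho\colon R\to M[1/A]$ be the morphism of $M$-algebras that sends $E_2$ to $12A'/A$. Its kernel is $BR$ by Gauss's lemma.

\begin{lem}\label{lem:modp}
\begin{enumerate}
\item[(i)] We have $\De B=0$, and $\De^pf=A\theta f$ for $f\in M_m$.
\item[(ii)] There is a derivation $\nabla$ of $M[1/A]$ with $\rho\De=\nabla\rho$. It satisfies $\nabla A=0$, $\nabla f=\theta f/A$ for $f\in M_m$, and $\nabla^p=A^2\nabla$.
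\item[(iii)] If $m$ is even and $m-2d\geq p$, then $A^d\rho\bigl(\qm md\bigr)=M_{m+d(p-1)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply \eqref{eq:lower} to $p$-integral lifts and set $E_2=0$. For $j\geq1$, this shows that the coefficients of $E_2^j$ in $\De^2A$ and in $\De^pf$ vanish. So these forms are modular. They have the same Fourier expansions as $0$ and $A\theta f$, which proves (i).

By (i), $\De$ induces a derivation $\nabla$ of $R[1/A]/(B)=M[1/A]$. Applying $\rho$ to the formulas for $\De A$, $\theta f$ and $\De^pf$ gives (ii), because $\nabla^p$ and $A^2\nabla$ are both derivations.

The Hilbert series of $M/(A,A')$ is
\[
\frac{(1-x^{p-1})(1-x^{p+1})}{(1-x^4)(1-x^6)},
\]
a polynomial of degree $2p-10$. Hence $M_r=AM_{r-p+1}+A'M_{r-p-1}$ for $r>2p-10$. Using this $d$ times, we get
\[
M_{m+d(p-1)}=\sum_{j=0}^dA^{d-j}A'^{\,j}M_{m-2j},
\]
which is (iii).
\end{proof}

\section{The symbol of the bracket}\label{sec:symbol}

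For a prime $p$, write
\[
n=n_0+pn_1,\qquad\kappa=\kappa_0+p(\kappa_1-1),\qquad\lambda=\lambda_0+p(\lambda_1-1)
\]
with $n_0,\kappa_0,\lambda_0\in\{0,\dotsc,p-1\}$.

\begin{defi}
The prime $p$ is admissible if $p\equiv1\pmod{12}$, $k\geq30(s+1)p$, $\ell\geq30(t+1)p$ and
\[
\max(n_1,1000)<n_0\leq\frac p{10},\qquad\kappa_1<\kappa_0\leq\frac p{10},\qquad\lambda_1<\lambda_0\leq\frac p{10}.
\]
\end{defi}

For such a prime, Lucas's theorem gives an analogue of Schur's congruence for Legendre polynomials:
\begin{equation}\label{eq:lucas}
P_n^{\kappa,\lambda}(x,y)\equiv P_{n_0}^{\kappa_0,\lambda_0}(x,y)\,P_{n_1}^{\kappa_1,\lambda_1}(x^p,y^p)\pmod p.
\end{equation}
Indeed, if the coefficient of $x^ry^{n-r}$ is not divisible by $p$, the last digits of $r$ and $n-r$ in base $p$ are at most $\lambda_0+n_0-1$ and $\kappa_0+n_0-1$. Their sum is less than $p$, so it equals $n_0$.

In this section and the next, we work in one of two settings.
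\begin{enumerate}
\item[(S$_0$)] $\K=\C$, $n\geq4$ and condition (a) holds. We put $N=n$, $G=P_n^{\kappa,\lambda}$, $n_1=0$ and $A=1$.
\item[(S$_p$)] $\K=\F_p$ with $p$ admissible. We put $N=n_0+n_1\leq p/5$ and $G=P_{n_0}^{\kappa_0,\lambda_0}P_{n_1}^{\kappa_1,\lambda_1}$.
\end{enumerate}
In both settings, $G(0,1)G(-1,1)\neq0$ by \eqref{eq:values}, and
\begin{equation}\label{eq:room}
k-2s\geq24(N+1),\qquad\ell-2t\geq24(N+1).
\end{equation}

We need two nonvanishing results on the coefficients of $G$ (lemmas~\ref{lem:gap} and~\ref{lem:class}). Modulo $p$, both come from a differential equation.

Let $\partial=u(u-1)\frac{\mathrm d}{\mathrm du}$ act on $\F_p[u]$, and let $\mathcal D_r$ be the span of the operators $u^i\partial^j$ with $i+j\leq r$. Then $\mathcal D_r\mathcal D_{r'}\subset\mathcal D_{r+r'}$. For $L=\sum c_{ij}u^i\partial^j\in\mathcal D_r$, we have
\[
Lu^d=\chi_L(d)u^{d+r}+\text{lower terms},\qquad\chi_L(d)=\sum_{i+j=r}c_{ij}(d)_j.
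\]
We say that a polynomial has \emph{type} $(a,b)$ if it is annihilated by some $L\in\mathcal D_2$ such that $L-\partial^2$ has order at most $1$ and $\chi_L(d)=(d-a)(d-b)$.

By the hypergeometric equation, the two polynomials in \eqref{eq:hyper} have types $(n,1-n-\kappa-\lambda)$ and $(n,n+\lambda-1)$. Multiplication by $(1-u)^\nu$ replaces $\partial$ by $\partial-\nu u$, so it changes the type $(a,b)$ into $(a+\nu,b+\nu)$.

The operator $L$ in the next lemma is the classical equation for a product \cite[\S5.4]{Wat}.

\begin{lem}\label{lem:ode}
Let $z_1,z_2\in\F_p[u]$ have types $(a_1,b_1)$ and $(a_2,b_2)$, with $(a_1-b_1)^2\neq(a_2-b_2)^2$ in $\F_p$. Then $z_1z_2$ is annihilated by two operators $L,L^*\in\mathcal D_6$ such that:
\begin{enumerate}
\item[(i)] the degree of any nonzero polynomial annihilated by $L$ is congruent modulo $p$ to $a_1+a_2$, $a_1+b_2$, $b_1+a_2$ or $b_1+b_2$;
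\item[(ii)] $L^*-\partial^6$ has order at most $5$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\delta_j=(a_j-b_j)/2$. Completing the square, we write the two equations as $(\partial-l_j)^2z_j=Q_jz_j$, with polynomials
\[
l_j=\tfrac12(a_j+b_j+1)u+\text{constant},\qquad Q_j=\bigl(\delta_j^2-\tfrac14\bigr)u^2+\text{lower terms}.
\]
Let $\td=\partial-l_1-l_2$, $Q_\pm=Q_1\pm Q_2$, $\dot z_j=(\partial-l_j)z_j$ and $W=\dot z_1z_2-z_1\dot z_2$. The Leibniz rule gives
\begin{gather*}
\td W=Q_-z_1z_2,\qquad(\td^2-Q_+)(z_1z_2)=2\dot z_1\dot z_2,\\
\td(2\dot z_1\dot z_2)=Q_+\td(z_1z_2)-Q_-W.
\end{gather*}
So $L_0=\td^3-\td\circ Q_+-Q_+\td\in\mathcal D_3$ sends $z_1z_2$ to $-Q_-W$, and
\[
L=\bigl(Q_-\td-\partial(Q_-)\bigr)L_0+Q_-^3\in\mathcal D_6
\]
annihilates $z_1z_2$. With $\xi=d-(a_1+b_1+a_2+b_2)/2$, we find $\chi_{L_0}(d)=\xi(\xi^2-2\delta_1^2-2\delta_2^2)$ and
\[
\chi_L(d)=(\delta_1^2-\delta_2^2)\,\xi\,\chi_{L_0}(d)+(\delta_1^2-\delta_2^2)^3=(\delta_1^2-\delta_2^2)\prod_{\pm,\pm}(\xi\pm\delta_1\pm\delta_2).
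\]
This proves (i).

Let $v=2u-1$. The operator $(\partial-2v)(\partial-v)\partial=u^3(u-1)^3\frac{\mathrm d^3}{\mathrm du^3}$ annihilates $Q_-$. Hence $L_1=(\td-2v)(\td-v)\td$ satisfies $L_1\circ Q_-=L_2\td$ for some $L_2\in\mathcal D_4$ of order at most $2$. We take $L^*=L_1L_0+L_2\circ Q_-$.
\end{proof}

\begin{lem}\label{lem:gap}
In setting \textup{(S$_p$)}, put $i_0=n_0-n_1$. Then
\[
G(x,y)=\sum_{i=i_0}^Nc_i(x+y)^{N-i}P_i^{\kappa_0,\lambda_0}(x,y)
\]
with $c_i\in\F_p$ and $c_{i_0}\neq0$. There are no twelve consecutive zeros among $c_{i_0},\dotsc,c_N$.
\end{lem}
\begin{proof}
Let $y_i=P_i^{\kappa_0,\lambda_0}(u,1-u)$. By \eqref{eq:values}, its leading coefficient is prime to $p$ for $i\leq N+7$. So the three-term relations of \S\ref{sec:jac} hold modulo $p$ for $i\leq N+6$, and \eqref{eq:low} is a unit. Now $G(u,1-u)$ is $y_{n_0}$ times a polynomial of exact degree $n_1$. This gives the expansion and $c_{i_0}\neq0$.

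Apply lemma~\ref{lem:ode} to the two factors of $G(u,1-u)$. Their types are $(n_j,1-n_j-\kappa_j-\lambda_j)$ for $j=0,1$, and
\[
0<2n_1+\kappa_1+\lambda_1-1<2n_0+\kappa_0+\lambda_0-1<p/2.
\]
Suppose that $c_d\neq0$ and $c_{d+1}=\dots=c_{d+12}=0$, with $i_0\leq d<N$. By the three-term relations, $Ly_i$ is a combination of $y_{i-6},\dotsc,y_{i+6}$. Hence $L$ annihilates $\sum_{i\leq d}c_iy_i$, which has degree $d$. But one of the four numbers in lemma~\ref{lem:ode}(i) is $N$, and the other three lie strictly between $-3p/5$ and $i_0$. None is congruent to $d$.
\end{proof}

\begin{lem}\label{lem:class}
In either setting, let $0\leq\nu\leq2N+1$ and define $h_a$ by \eqref{eq:defh}. Then every residue class modulo $2$ or $3$ contains an index $a$ with $h_a\neq0$.
\end{lem}
\begin{proof}
Suppose that $h_a$ vanishes on such a class.

\emph{Setting} (S$_p$). Then $h_a$ vanishes on a class modulo $6$. The polynomial
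\[
H=\sum_a(-1)^ah_au^a=(1-u)^\nu P_{n_0}^{\kappa_0,\lambda_0}(-u,1)\cdot P_{n_1}^{\kappa_1,\lambda_1}(-u,1)
\]
is a product of factors of types $(\nu+n_0,\nu+n_0+\lambda_0-1)$ and $(n_1,n_1+\lambda_1-1)$. Lemma~\ref{lem:ode} applies since $1\leq\lambda_1<\lambda_0\leq p/10$. The equation $L^*H=0$ is a recurrence
\[
\sum_{j=0}^6r_j(i)(-1)^{i+j}h_{i+j}=0\qquad(i\geq0),
\]
where $r_j$ is a polynomial with leading term $(-1)^j\binom6ji^6$.

Let $a$ be in the vanishing class modulo $6$. The equations for $i=a,\dotsc,a+24$ form a square linear system in the $25$ unknowns $(-1)^{a+j}h_{a+j}$ with $0<j<30$ and $6\nmid j$. Its determinant is a polynomial in $a$ of degree at most $150$. The coefficient of $a^{150}$ is the determinant of the system which says that the sixth differences vanish. It is not zero, since a polynomial of degree at most $5$ vanishing at $0,6,\dotsc,30$ is zero.

The class has $151$ elements in $[1,906]$, so $h_a=\dots=h_{a+30}=0$ for one of them. Since $Lu^i$ is a combination of $u^i,\dotsc,u^{i+6}$, the operator $L$ annihilates $\sum_{i<a}(-1)^ih_iu^i$. This polynomial has degree less than $906$, and it is nonzero because $h_0=G(0,1)$. But the four numbers in lemma~\ref{lem:ode}(i) lie strictly between $1000$ and $p$, a contradiction.

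\emph{Setting} (S$_0$). Here $4\leq m\leq3n+1$ and $\kappa,\lambda\geq8m$. The class contains neither $0$ nor $m$, and $h_a\neq0$ for the indices outside it, since no two consecutive $h_a$ vanish. If the modulus is $2$, then \eqref{eq:rec} gives $\beta(0)=\beta(2)=\beta(4)=0$. This is impossible, as $\beta$ has degree $2$.

Let the modulus be $3$. Removing the class cuts $\{0,\dotsc,m\}$ into blocks of length $2$, except that the first and last blocks may have length $1$. By \eqref{eq:rec}, a block $\{a\}$ gives $\beta(a)=0$, and a block $\{a,a+1\}$ gives $\varphi(a)=0$, where
\begin{gather*}
\varphi(a)=\beta(a)\beta(a+1)-U(a)V(a),\\
U(a)=(a+1)(m-a),\qquad V(a)=(a+\kappa)(m-a+\lambda-1).
\end{gather*}
Put $d=\lambda-\kappa$ and $\delta=m-2a-1$. Then
\[
\tfrac12\varphi''(a)=d^2+3d\delta+3\delta^2+V(a)+U(a)-4-2\beta(a)-2\beta(a+1).
\]
We have $d^2+3d\delta+3\delta^2\geq d^2/4$. On $[0,m-1]$ we have $V\geq\kappa\lambda$ and $U\geq4$, and on $[0,m]$ we have $\beta\leq m^2/2+(m-n)(\kappa+\lambda)$. Hence, on $[0,m-1]$,
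\[
\tfrac12\varphi''\geq\tfrac14(\kappa+\lambda)^2-4(m-n)(\kappa+\lambda)-2m^2\geq4n(\kappa+\lambda)-2m^2>0.
\]
So there are at most two blocks of length $2$. Up to exchanging $\kappa$ and $\lambda$, three cases remain for the sequence of lengths.
\begin{itemize}
\item It is $(2,2)$. Then $m=n=4$, but $P_n$ has no zero coefficient.
\item It is $(1,2,1)$ or $(1,2,2,1)$. Then $m\leq8$, while $\beta(0)=\beta(m)=0$ gives $\kappa=\lambda$ and $m>2n\geq8$.
\item It is $(1,2,2)$. Then $m=6$, and $\beta(0)=0$ gives $\kappa\geq2\lambda+6$ and
\[
\varphi(5)=30(\kappa-\lambda-2)(\kappa-\lambda)-6\lambda(\kappa+5)>0.
\]
\end{itemize}
Each case is contradictory.
\end{proof}

\section{Brackets of multiples of $\Delta$}\label{sec:span}

Let $\mathcal C$ be the space of multiples of $\Delta^{N+2}$ in $\qm w\sigma$. Let $\mathcal V$ be the span of the $\Phi(f,g)$ such that $f\in\qm ks$ is divisible by $\Delta^a$ and $g\in\qm\ell t$ is divisible by $\Delta^b$, for some $a,b\geq1$ with $a+b=N+2$. By \eqref{eq:MR} and $\De\Delta=E_2\Delta$, we have $\mathcal V\subset\mathcal C$.

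\begin{prop}\label{prop:key}
In both settings, $\mathcal V=\mathcal C$.
\end{prop}

In setting (S$_p$), $\De^p$ is a derivation. So, by \eqref{eq:lucas}, $\Phi$ is $\mu$ composed with a homogeneous polynomial of degree $N$ in derivations, as it is in setting (S$_0$). For derivations $\partial_1,\dotsc,\partial_r$ of a commutative ring and $r\leq a$, we have
\begin{equation}\label{eq:leib}
\partial_1\dotsm\partial_r(x^af)\equiv\frac{a!}{(a-r)!}\,x^{a-r}f\prod_{j=1}^r\partial_jx\pmod{x^{a-r+1}}.
\end{equation}
We first use tensors that vanish to order $N$ on the diagonal. Then we treat the elliptic points, and finally the supersingular points.

\begin{lem}\label{lem:gauss}
Every element of $\mathcal C$ divisible by $A^{2n_1}\Pi^{N+1}$ lies in $\mathcal V$.
\end{lem}
\begin{proof}
Let
\[
J=E_4^3\otimes\Delta-\Delta\otimes E_4^3.
\]
Then $\mu(J)=0$ and $\mu(\De_2J)=-\mu(\De_1J)=\Pi\Delta$. In setting (S$_p$), lemma~\ref{lem:modp}(i) also gives $\mu(\De_j^pJ)=A^2\mu(\De_jJ)$ for $j=1,2$. By \eqref{eq:leib},
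\[
\Phi(J^NF)=N!\,G(-1,1)A^{2n_1}(\Pi\Delta)^N\mu(F).
\]
Let $F$ run over $\Delta\qm{k-12N-12}{s}\otimes\Delta\qm{\ell-12N-12}{t}$. The left side lies in $\mathcal V$, and lemma~\ref{lem:mult} applies by \eqref{eq:room}.
\end{proof}

\begin{lem}\label{lem:ell}
Every $h\in\mathcal C$ is congruent modulo $\mathcal V$ to a multiple of $\Pi^{N+1}$.
\end{lem}
\begin{proof}
We first take $(X,Y)=(E_4,E_6)$ and $\nu=0,\dotsc,2N+1$, and then $(X,Y)=(E_6,E_4)$ and $\nu=0,\dotsc,N$. At each step $X^\nu$ divides $h$, and we subtract an element of $\mathcal V$ to make $h$ divisible by $X^{\nu+1}$. It suffices to obtain, modulo $X^{\nu+1}$, each monomial $X^\nu Y^cE_2^j$ of weight $w$ with $j\leq\sigma$.

Write $j=j_1+j_2$ with $0\leq j_1\leq s$ and $0\leq j_2\leq t$. We look for
\[
f=\Delta^{N+1}X^aY^{c_1}E_2^{j_1}\in\qm ks,\qquad g=\Delta X^bY^{c_2}E_2^{j_2}\in\qm\ell t
\]
with $a+b=N+\nu$. Let $2e$ be the weight of $Y$. The weight of $X$ is congruent to $-2$ modulo $2e$. So $c_1$ is an integer exactly when $a$ lies in a certain class modulo $e$. Then $c_2$ is an integer too, since $n\equiv N\pmod{12}$. By lemma~\ref{lem:class}, we may choose $a$ in this class with $h_a\neq0$. The weight of $X^{a+b}$ is at most $12N+4$, so \eqref{eq:room} gives $c_1,c_2\geq0$.

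In setting (S$_p$) we have $\De^pX\equiv A^2\De X\pmod X$ and $a+b<p$. In both settings, \eqref{eq:leib} and \eqref{eq:monom} therefore give
\begin{equation}\label{eq:lead}
\Phi(f,g)\equiv\frac{a!\,b!}{\nu!}\,h_a\,A^{2n_1}(\De X)^N\frac{fg}{X^N}\pmod{X^{\nu+1}}.
\end{equation}
Modulo $X$, each of $A$, $\Delta$ and $\De X$ is a nonzero constant times a power of $Y$. So \eqref{eq:lead} is a nonzero multiple of the required monomial.

When $X=E_6$, \eqref{eq:room} gives $c_1+c_2\geq6N+6$, and $\Phi(f,g)$ is divisible by $E_4^{c_1+c_2-N}$. The second series of steps thus preserves divisibility by $E_4^{2N+2}$.
\end{proof}

These two lemmas prove proposition~\ref{prop:key} in setting (S$_0$). For the rest of the section we are in setting (S$_p$). Put
\[
\Omega=\Pi^{2N+1}\Delta^{N+1}\otimes\Delta,\qquad\Psi=\mu\circ P_n^{\kappa,\lambda}(\nabla_1,\nabla_2).
\]
The first factor of $\Omega$ has weight $40N+26\leq8p+26$.

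\begin{lem}\label{lem:ss}
Let $k',\ell'\geq30p$ be even, with $k'\equiv\kappa$ and $\ell'\equiv\lambda\pmod p$. Every element of $M_{k'+\ell'+2n}$ is congruent modulo $A^{2n_1}M$ to some $\Psi(\Omega F)$, where $F\in M\otimes M$ and $\Omega F\in M_{k'}\otimes M_{\ell'}$.
\end{lem}
\begin{proof}
For $F\in M_{k'}\otimes M_{\ell'}$ and $i\leq N$, put
\[
[F]_i=\mu\bigl(P_i^{\kappa_0,\lambda_0}(\De_1,\De_2)F\bigr).
\]
Since $i<p$, this is the reduction of the classical bracket in weights $k'$ and $\ell'$, so it lies in $M_{k'+\ell'+2i}$. Applying $\rho$, we see that $\De$ may be replaced by $\nabla$ in its definition. By \eqref{eq:lucas} and lemma~\ref{lem:modp}(ii), we have $\Psi=A^{2n_1}\mu\circ G(\nabla_1,\nabla_2)$. Lemma~\ref{lem:gap} then gives
\begin{equation}\label{eq:expand}
\Psi(F)=\sum_{i=i_0}^Nc_iA^{i-i_0}\theta^{N-i}[F]_i\in M_{k'+\ell'+2n}.
\end{equation}

Fix $0\leq\nu<2n_1$. Let $i\leq i_0+\nu$ be the largest index with $c_i\neq0$, and let $j=i_0+\nu-i$. By lemma~\ref{lem:gap}, $i$ exists and $j\leq11$. Take
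\[
F=J^i(A^j\otimes1)\Omega F_0,\qquad F_0\in M_a\otimes M_b,
\]
where $a=k'-12i-j(p-1)-40N-26$ and $b=\ell'-12i-12$ are at least $8p$. By \eqref{eq:leib}, $[F]_{i'}=0$ for $i'<i$, and
\[
[F]_i=i!\,P_i^{\kappa_0,\lambda_0}(-1,1)\,A^j\phi,\qquad\phi=(\Pi\Delta)^i\mu(\Omega)\mu(F_0).
\]
The terms of \eqref{eq:expand} with index greater than $i$ are divisible by $A^{\nu+1}$. The weight of $\phi$ is congruent to $\kappa_0+\lambda_0+2i+j$ modulo $p$. So \eqref{eq:theta} gives
\[
\Psi(F)\equiv c\,A^\nu A'^{\,N-i}\phi\pmod{A^{\nu+1}},
\]
where
\[
c=c_i\,i!\,P_i^{\kappa_0,\lambda_0}(-1,1)\,(\kappa_0+\lambda_0+2i+j)_{N-i}.
\]
We have $c\neq0$, because $\kappa_0+\lambda_0+2N+11<p$.

By lemma~\ref{lem:mult}, $\mu(F_0)$ can be any element of $\Pi M_{a+b-14}$. The spaces $M_m/AM_{m-p+1}$ with $m>p$ even all have dimension $(p-1)/12$. So multiplication by a form prime to $A$ is a bijection between two of them. Hence $\Psi(F)$ can be, modulo $A^{\nu+1}$, any multiple of $A^\nu$ in $M_{k'+\ell'+2n}$. We conclude by induction on $\nu$.
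\end{proof}

To pass to positive depth, we filter by the powers of $B$. This is a concrete form of the conjugate filtration of de Rham cohomology \cite{Kat}. Let $\mathcal W$ be the space of the $\Phi(\Omega F)$ with $F\in R\otimes R$ and $\Omega F\in\qm ks\otimes\qm\ell t$.

\begin{lem}\label{lem:conj}
We have $\qm w\sigma\subset\mathcal W+A^{2n_1}R$.
\end{lem}
\begin{proof}
We prove by descending induction on $d$ that
\[
B^d\,\qm{w-d(p+1)}{\sigma-d}\subset\mathcal W+A^{2n_1}R.
\]
For $d=\sigma+1$ the left side is zero. Let $d=d_1+d_2$ with $0\leq d_1\leq s$ and $0\leq d_2\leq t$, and let $h\in\qm{w-d(p+1)}{\sigma-d}$. Consider the tensors
\[
\Omega F\in\qm{k-d_1(p+1)}{s-d_1}\otimes\qm{\ell-d_2(p+1)}{t-d_2}.
\]
Since $\De B=0$, we have
\[
B^d\Phi(\Omega F)=\Phi\bigl(\Omega(B^{d_1}\otimes B^{d_2})F\bigr)\in\mathcal W.
\]
By \eqref{eq:MR}, it follows that $\Phi(\Omega F)$ has depth at most $\sigma-d$. Lemma~\ref{lem:modp}(ii) gives
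\[
A^{\sigma-d}\rho\,\Phi(\Omega F)=\Psi(\Omega F'),\qquad F'=\bigl(A^{s-d_1}\rho\otimes A^{t-d_2}\rho\bigr)F.
\]
Here $\Omega F'\in M_{k'}\otimes M_{\ell'}$, with
\[
k'=\kappa+(s-2d_1)p,\qquad\ell'=\lambda+(t-2d_2)p.
\]
Both $k-s(p+1)$ and $\ell-t(p+1)$ are at least $30p$. So $k',\ell'\geq30p$, and by lemma~\ref{lem:modp}(iii) every $F'$ of the right weights occurs.

By lemma~\ref{lem:ss}, we may choose $F$ so that $A^{\sigma-d}\rho\bigl(h-\Phi(\Omega F)\bigr)=A^{2n_1}\phi$ with $\phi$ modular. By lemma~\ref{lem:modp}(iii), $\phi=A^{\sigma-d}\rho(h')$ for some $h'\in\qm{k+\ell+2N-d(p+1)}{\sigma-d}$. Then $h-\Phi(\Omega F)-A^{2n_1}h'$ is in the kernel of $\rho$ and has depth at most $\sigma-d$. It therefore lies in $B\,\qm{w-(d+1)(p+1)}{\sigma-d-1}$, and the induction hypothesis applies.
\end{proof}

We can now finish the proof of proposition~\ref{prop:key}. Let $h\in\mathcal C$. By lemma~\ref{lem:ell}, we may assume that $\Pi^{N+1}$ divides $h$. The elements of $\mathcal W$ lie in $\mathcal V$, and they are divisible by $\Pi^{N+1}$ by \eqref{eq:leib}. By lemma~\ref{lem:conj}, we may thus assume that $A^{2n_1}$ divides $h$ as well. Since $A$ is prime to $\Pi$, lemma~\ref{lem:gauss} gives $h\in\mathcal V$.

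\section{Existence of admissible primes}\label{sec:prime}

The analytic part of the next lemma is standard. Estimates of the same kind, without the congruence condition, are in \cite{SV} and \cite{MRSTT}. We write $\{x\}$ for the fractional part of $x$, $\|x\|$ for its distance to $\Z$, and $e(x)=\exp(2\pi\mathrm ix)$.

\begin{lem}\label{lem:prime}
There is $\eta>0$ such that, for all large $X$ and all $\xi_1,\xi_2,\xi_3\in[X,X^2]$, some prime $p\equiv1\pmod{12}$ in $[\eta X,X]$ satisfies
\[
\eta\leq\{\xi_j/p\}\leq1/10\qquad(j=1,2,3).
\]
\end{lem}
\begin{proof}
We first show that, as $Y\to\infty$,
\begin{equation}\label{eq:exp}
\sum_{\substack{m\in I\\ m\equiv1\ (12)}}\Lambda(m)e(\xi/m)=\frac14\int_Ie(\xi/y)\,\mathrm dy+o(Y),
\end{equation}
uniformly for intervals $I\subset[Y,2Y]$ and real $|\xi|\leq Y^{21/10}$. Put $F=|\xi|/Y$. If $F$ is at most a fixed power of $\log Y$, this follows from the Siegel-Walfisz theorem by partial summation.

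Otherwise the integral is $O(Y/F)$, and we apply Vaughan's identity \cite[\S13.4]{IK} with both parameters equal to $Y^{1/4}$. It leads to $O(\log Y)$ sums $\sum a_db_me(\xi/(dm))$ over $dm\in I$, with $d$ and $m$ in fixed classes modulo $12$, $d\asymp L$, $m\asymp L'$, $LL'\asymp Y$ and $L'\gg Y^{1/2}$. The coefficients are bounded by the divisor function times $\log(2Y)$. Moreover, either $b_m$ is $1$ or $\log m$, or else $L\gg Y^{1/4}$.

Let $F'=|\xi'|/L'$, with $0<F'\ll F$. For $m\asymp L'$ running over a class modulo $12$ in an interval, the third derivative test \cite[Theorem 5.11]{Tit} gives
\[
\sum_me(\xi'/m)\ll F'^{\,1/6}L'^{\,1/2}+L'F'^{\,-1/6}\ll L'\bigl(Y^{-1/15}+F'^{\,-1/6}\bigr).
\]
In the first case we use this with $\xi'=\xi/d$, so that $F'\asymp F$. In the second case we apply the Cauchy-Schwarz inequality in $m$. For $d\neq d'$ we then take $\xi'=\xi/d-\xi/d'$, so that $F'\asymp F|d-d'|/L$, and we bound the terms $d=d'$ trivially. Altogether, the left side of \eqref{eq:exp} is
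\[
\ll Y(\log Y)^{O(1)}\bigl(Y^{-1/30}+F^{-1/12}\bigr).
\]
This proves \eqref{eq:exp}.

Next, let $r\geq0$ and $0<\varepsilon<1/2$. We claim that there is $\eta_0=\eta_0(r,\varepsilon)>0$ such that, for any real numbers $1\leq a_1\leq\dots\leq a_r$, some $x\in[1,1/\eta_0]$ has $\{a_jx\}\in[\eta_0,\varepsilon]$ for all $j$. For $r=0$, take $x=1$. For $r\geq1$, fix an integer $Q\geq3/\varepsilon$, and let $x$ be given by the claim for $a_1,\dotsc,a_{r-1}$ and $Q^{-2}$. Dirichlet's theorem gives $1\leq q\leq Q$ with $\|qa_rx\|\leq1/Q$. Then $x'=qx+2/(Qa_r)$ satisfies
\[
1/Q\leq\{a_rx'\}\leq3/Q,\qquad\{a_jx\}\leq\{a_jx'\}\leq3/Q\quad(j<r),
\]
and the claim follows.

Apply it with $r=3$, $\varepsilon=1/20$ and the numbers $a_j=\xi_j/X$, and put $\eta=\eta_0/3$. By the pigeonhole principle, the $x\in[0,1]$ with $\|a_jx\|\leq\eta$ for all $j$ form a set of measure at least $\lceil1/\eta\rceil^{-3}$. Translating it, we get a subset of $[1,1/\eta]$ of the same measure on which $\{a_jx\}\in[2\eta,1/15]$ for all $j$.

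Fix a continuous function $W\geq0$ on $(\mathbb R/\Z)^3$ that equals $1$ on $[2\eta,1/15]^3$ and is supported in $[\eta,1/10]^3$. Approximating $W$ uniformly by trigonometric polynomials, we deduce from \eqref{eq:exp} that
\[
\sum_{\substack{\eta X\leq p\leq X\\ p\equiv1\ (12)}}W\Bigl(\frac{\xi_1}p,\frac{\xi_2}p,\frac{\xi_3}p\Bigr)\log p=\frac X4\int_1^{1/\eta}W(a_1x,a_2x,a_3x)\frac{\mathrm dx}{x^2}+o(X),
\]
uniformly in the $\xi_j$. The integral is at least $\eta^2\lceil1/\eta\rceil^{-3}$, so the sum is positive for large $X$.
\end{proof}

We now return to complex coefficients.

\begin{prop}\label{prop:C}
There is an absolute constant $C$ such that, if $n\geq4$ and \textup{(a)} or \textup{(b)} holds, then $\mathcal V=\mathcal C$ over $\C$ for some integer $N$ satisfying \eqref{eq:room}. Under \textup{(b)}, one may take $N\leq C\sqrt w$.
\end{prop}
\begin{proof}
Under (a), this is proposition~\ref{prop:key} with $N=n$. Assume (b), and put $X=C\sqrt w/30$. If $n\leq X$, then (a) holds and we are done.

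If $n>X$, then $n$, $\kappa$ and $\lambda$ lie in $[X,X^2]$. Lemma~\ref{lem:prime} gives a prime $p\equiv1\pmod{12}$ in $[\eta X,X]$ such that
\[
\eta^2X\leq n_0,\kappa_0,\lambda_0\leq\frac p{10},\qquad n_1,\kappa_1,\lambda_1\leq1+\frac wp\leq1+\frac{900X}{\eta C^2}.
\]
If $C$ is large enough, $p$ is admissible. Let $N=n_0+n_1$. In the definition of $\mathcal V$, we may take $f/\Delta^a$ and $g/\Delta^b$ to be monomials in $E_2$, $E_4$, $E_6$. The coefficients of the polynomials $\Phi(f,g)/\Delta^{N+2}$ then form a matrix over $\Z[1/6]$. By proposition~\ref{prop:key}, it has rank $\dim\mathcal C$ modulo $p$. So it has this rank over $\C$.
\end{proof}

\section{The image of the bracket}\label{sec:image}

\subsection{Proof of theorem~\ref{thm:main}}
It remains to study the cusp. Let $\epsilon\colon R\to\C[Z]$ be the morphism of algebras defined by
\[
\epsilon(E_2)=1+12Z,\qquad\epsilon(E_4)=\epsilon(E_6)=1.
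\]
Its kernel on $\qm md$ consists of the multiples of $\Delta$. If $m-2d\geq4$, it maps $\qm md$ onto the polynomials of degree at most $d$. For $f$ of weight $m$, we have
\[
\epsilon(\De f)=\Bigl(mZ-Z^2\frac{\mathrm d}{\mathrm dZ}\Bigr)\epsilon(f),
\]
as one checks on the generators with \eqref{eq:ram}. So $\De^r$ acts in weight $m$ by $Z^a\mapsto(m-a)_rZ^{a+r}$.

In particular, if $f\in M_{w-2j}$ has constant term $c$, then $\epsilon(\De^jf)=c\,(w-2j)_jZ^j$. By \eqref{eq:struct},
\[
\mathcal T=\bigl\{h\in\qm w\sigma\colon Z^{n^*}\text{ divides }\epsilon(h)\bigr\}.
\]
Also, $\Phi$ acts by $(Z^a,Z^b)\mapsto\gamma_{a,b}Z^{a+b+n}$, where
\[
\gamma_{a,b}=\sum_{r=0}^n(-1)^r\binom{\kappa+n-1}{n-r}\binom{\lambda+n-1}{r}(k-a)_r(\ell-b)_{n-r}.
\]
Since $\gamma_{0,0}=\gamma$, this proves $\mathcal I\subset\mathcal T$.

Now assume $n\geq4$ and (a) or (b), and let $N$ be given by proposition~\ref{prop:C}. We first show that $\epsilon(\mathcal I)=\epsilon(\mathcal T)$. For $1\leq d\leq\sigma-n$, we need $\gamma_{a,b}\neq0$ for some $0\leq a\leq s$ and $0\leq b\leq t$ with $a+b=d$.

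The classical bracket of weights $\kappa$ and $\lambda$ is $\mathrm{SL}(2,\mathbb R)$-equivariant on arbitrary holomorphic functions \cite[Theorem 7.1]{Coh}. Apply this to $z^{s-a}$, $z^{t-b}$ and the map $z\mapsto-1/z$, which changes these functions into $\pm z^{a-k}$ and $\pm z^{b-\ell}$. By \eqref{eq:monom}, $\gamma_{a,b}$ is a nonzero multiple of $h_{s-a}$, where $G=P_n$ and $m=\sigma-d$. The index $s-a$ runs from $\max(0,m-t)$ to $\min(s,m)$. This range contains $0$, or $m$, or two consecutive integers. By \S\ref{sec:jac}, one of these $h_{s-a}$ is nonzero.

We are left with the multiples of $\Delta$ in $\qm w\sigma$. Let $1\leq\nu\leq N+1$, $0\leq a\leq s$ and $0\leq b\leq t$. By \eqref{eq:room}, there are $f\in\qm ks$ and $g\in\qm{\ell-12\nu}t$ with $\epsilon(f)=Z^a$ and $\epsilon(g)=Z^b$. Since $\De(\Delta^\nu g)=\Delta^\nu(\De g+\nu E_2g)$, we get
\[
\epsilon\Bigl(\frac{\Phi(f,\Delta^\nu g)}{\Delta^\nu}\Bigr)\equiv\binom{\kappa+n-1}n\nu^nZ^{a+b}\pmod{Z^{a+b+1}}.
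\]
These polynomials span all polynomials of degree at most $\sigma$. So any multiple of $\Delta^\nu$ in $\qm w\sigma$ is congruent modulo $\mathcal I$ to a multiple of $\Delta^{\nu+1}$. The multiples of $\Delta^{N+2}$ lie in $\mathcal I$ by proposition~\ref{prop:C}. Hence $\mathcal I=\mathcal T$.\qed

\subsection{Proof of proposition~\ref{prop:sharp}}
For even $m>0$, we have $\dim M_m\leq m/12+1$ and $\dim S_m\geq(m-14)/12$. Since $w-2\sigma\geq2n$, this gives
\[
\dim\mathcal I\leq(s+1)(t+1)\frac{(k+12)(\ell+12)}{144},\qquad\dim\mathcal T\geq(s+t+1)\frac{n-7}6.
\]
The first assertion follows.

If $k\equiv2\pmod6$, every form in $M_k$ is divisible by $E_4^2$. The polynomial $P_3^{k,k}(x,y)(x+y)$ is antisymmetric, so its coefficient $h_2$ is zero. The computation \eqref{eq:lead}, with $X=E_4$, $a=b=2$ and $\nu=1$, shows that $E_4^2$ divides every element of $\mathcal I$. So $\Delta E_4E_6^{(k-5)/3}\in S_{2k+6}$ is not in $\mathcal I$.\qed

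\section{Application to triple products}\label{sec:appl}

We prove theorem~\ref{thm:triple}. Take $C'\geq C$ and $n=(w-k-\ell)/2\geq4$. We have $w\geq C'^{\,2}$, so we may assume that $w$ is large. Normalize $h$ by $\widehat h(1)=1$, and suppose that $L(1/2,f\otimes g\otimes h)=0$ for all eigenforms $f\in S_k$ and $g\in S_\ell$.

By a theorem of Harris and Kudla \cite{HK}, the vanishing of this central value forces the trilinear period to vanish identically on the three automorphic representations attached to $f$, $g$ and $h$. The bracket $[f,g]_n$ is unchanged when $\De$ is replaced by the Maass-Shimura raising operator \cite[\S5.2]{Zag}. So the Petersson product $\langle[f,g]_n,h\rangle$ is a linear combination of such periods, and it is zero. By proposition~\ref{prop:C} with $s=t=0$, there is $N\leq C\sqrt w$ such that $h$ is orthogonal to all multiples of $\Delta^{N+2}$ in $S_w$.

Let $c_w=\Gamma(w-1)/(4\pi)^{w-1}$, and define $e_a\in S_w$ by
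\[
\langle\phi,e_a\rangle=c_w^{1/2}a^{(1-w)/2}\widehat\phi(a)\qquad(\phi\in S_w).
\]
Then $h$ is in the span of $e_1,\dotsc,e_{N+1}$. Petersson's formula \cite[Chapter 14]{IK} and the bound $|J_{w-1}(x)|\leq(x/2)^{w-1}/(w-1)!$ for the Bessel function give
\[
\langle e_a,e_b\rangle=\delta_{ab}+O(2^{-w})\qquad(1\leq a,b\leq N+1).
\]
For large $w$, the eigenvalues of this Gram matrix are at least $1/2$. With Deligne's bound, we obtain
\[
\langle h,h\rangle\leq2\sum_{a=1}^{N+1}|\langle h,e_a\rangle|^2\ll c_w\sqrt w\,(\log w)^3.
\]
On the other hand, $\langle h,h\rangle\asymp c_w\,w\,L(1,\mathrm{sym}^2h)$, and $L(1,\mathrm{sym}^2h)\gg1/\log w$ by \cite[Appendix]{HL}. These bounds are incompatible for large $w$.\qed

\end{document}
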